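# Schwarz Methods: When Symmetrization Is Needed and When It Is Not

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convergence theory is developed for Krylov acceleration of multiplicative Schwarz methods that have not been symmetrized. Let $\kappa$ be the condition number of the symmetrized method, so that conjugate gradients needs $O(\sqrt\kappa)$ iterations. It is shown that for scalar diffusion problems GMRES attains the same order with a single nonsymmetric sweep. This is proved for every symmetric positive definite M-matrix, with arbitrary subdomains in arbitrary order, and for Lagrange finite elements without a maximum principle. For the standard two-level method, the iteration bound improves from $O(H/\delta)$ to $O(\sqrt{H/\delta})$. It is also shown that symmetrization cannot be dropped in general. For positive definite systems with $J$ subspaces, or $J$ colors, the worst-case cost of the best Krylov acceleration of the nonsymmetric sweep is exactly of order $\kappa^{J/(J+2)}$.

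## 1. Introduction

Gauss–Seidel, domain decomposition (DD) and multigrid methods can all be written as sweeps of subspace corrections. Their convergence as linear iterations has been well understood since the early nineties [BPWX, Xu, TW]. A sweep does not define a symmetric preconditioner, even when the problem is symmetric positive definite (SPD). One may append the reverse sweep and use conjugate gradients (CG). Alternatively, one may keep the single sweep and use a method such as GMRES or Bi-CGstab.

Holst and Vandewalle [HV] compared these options. Their experiments on scalar diffusion problems favored the second, and related observations have been reported since [BDK, HCE]. The available theory favors the first. If $\kappa$ is the condition number of the symmetrized method, then CG needs $O(\sqrt\kappa)$ iterations. For the single sweep the standard theory gives $O(\kappa)$, which the linear method achieves with no acceleration at all.

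Square-root acceleration of a single sweep is known in cases where the spectrum is real, namely for two subspaces [KJA, ZC] and for consistently ordered matrices [Yo]. Kahan's theory [Ka, Va] covers arbitrary point orderings of M-matrices, but it concerns the spectral radius of an over-relaxed sweep. The algebraic theory of overlapping methods in [BFNS] concerns the unaccelerated iteration. We know of no square-root bound for GMRES with a general overlapping sweep, even for Poisson's equation.

In this paper we determine when the square root survives without symmetry. Omitting the factor $\log(2/\varepsilon)$ for the tolerance, the results are as follows.

1. For an SPD M-matrix, GMRES with one sweep needs $O(\sqrt\kappa)$ iterations (Theorem 3.3). The constant depends only on the largest number of subdomains containing a node. It is independent of the coefficients, and of the number, shape, overlap and order of the subdomains.
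2. The same order holds for Lagrange finite elements and uniformly elliptic scalar equations (Theorem 4.2). With subdomain size $H$ and overlap $\delta$, the counts are $O((H\delta)^{-1/2})$ for one level and $O((H/\delta)^{1/2})$ for two levels (Theorem 4.4).
3. For general SPD problems with $J$ subspaces, the count is $O(\kappa^{J/(J+2)})$, and no Krylov method does better in the worst case (Theorems 5.1 and 5.2). Thus, from three colors on, symmetrizing can lower the exponent.

The positive results rest on one structural fact. For scalar diffusion, the skew part of the inverse preconditioner is of lower order than its symmetric part. The numerical range of the inverse preconditioned operator therefore lies in a parabola, and a parabola permits the same order of acceleration as a half-line.

In §2 we derive a criterion for acceleration. It is verified for M-matrices in §3, and for finite elements and coarse spaces in §4. The general case is treated in §5.

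## 2. Krylov acceleration of nonsymmetric sweeps

### 2.1. Background and notation

Let $A$ be SPD on a real finite-dimensional Hilbert space $\mathcal H$, and put $a(u,v)=(Au,v)$. We extend $a$ to complex vectors, linearly in the first argument. The energy norm is $\|\cdot\|_A$, and $M^*$ is the $A$-adjoint of $M$.

Let $V_1,\dots,V_J$ be nonzero subspaces with sum $\mathcal H$, and let $P_k$ be the $A$-orthogonal projector onto $V_k$. One sweep has error propagator $E$ and preconditioned operator $T$, given by
$$E=I-BA=(I-P_J)\cdots(I-P_1),\qquad T=BA .$$
We have $\|E\|_A<1$, and $E$ is singular. The symmetrized method, with error propagator $E^*E$, therefore has condition number
$$\kappa=\kappa_A(I-E^*E)=\frac1{1-\|E\|_A^2}.$$

For $0<\varepsilon<1$, let $\operatorname{it}(\varepsilon)$ be the least degree of a real polynomial $p$ with $p(0)=1$ and $\|p(T)\|_A\le\varepsilon$. GMRES in the $A$-inner-product, applied to $BAu=Bf$, reduces every initial residual by the factor $\varepsilon$ within $\operatorname{it}(\varepsilon)$ steps. For GMRES in the Euclidean inner-product, with left or right preconditioning, one divides $\varepsilon$ by $\operatorname{cond}(A)^{1/2}$.

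On $\mathcal V=V_1\times\dots\times V_J$ define
$$S\phi=\sum_k\phi_k,\qquad |\phi|^2=\sum_k\|\phi_k\|_A^2,\qquad \ell(y,\phi)=\sum_{j\le k}a(y_j,\phi_k).$$
The *splitting norm* on $\mathcal H$ is $\|y\|_S=\min\{|\phi|:S\phi=y\}$. Expanding the sums gives
$$\ell(y,\phi)+\overline{\ell(\phi,y)}=a(Sy,S\phi)+\sum_k a(y_k,\phi_k).\tag{2.1}$$
Let $\Lambda$ be a constant with $|\ell(y,\phi)|\le\Lambda|y||\phi|$. One can always take $\Lambda=J$.

A sweep applied to $v$ produces the *corrections* $d_k=P_k(v-d_1-\dots-d_{k-1})$. Throughout, we write $d=(d_k)\in\mathcal V$ and $x=Sd=Tv$.

**Lemma 2.1.** *For all $v,y\in\mathcal H$ and $\phi\in\mathcal V$,*
$$\ell(d,\phi)=a(v,S\phi),\tag{2.2}$$
$$|d|^2=\|v\|_A^2-\|Ev\|_A^2=2\operatorname{Re}a(v,x)-\|x\|_A^2,\tag{2.3}$$
$$\kappa\le\Lambda^2\max_{u\ne0}\frac{\|u\|_S^2}{\|u\|_A^2},\qquad |a(T^{-1}x,y)|\le2\Lambda^2\|x\|_S\|y\|_S .\tag{2.4}$$

*Proof.* The vector $v-d_1-\dots-d_k$ is $A$-orthogonal to $V_k$. This gives (2.2), and also (2.3) by Pythagoras' theorem. From (2.2) we get $|a(v,y)|\le\Lambda|d|\|y\|_S$. Taking $y=v$ and using (2.3) bounds $\kappa$. Taking $y=x$ gives $|d|\le2\Lambda\|x\|_S$, and the last inequality follows. ∎

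### 2.2. A criterion for acceleration

We say that the sweep satisfies condition $\mathrm C(\gamma,\tau)$ if, for every complex vector $v$,
$$|\operatorname{Im}a(v,x)|\le\gamma\,|d|\,\|x\|_A+\frac\tau2|d|^2 .$$

We shall use this condition to locate the numerical range of $T^{-1}$. That set has been used in GMRES analysis before [St], and the effect of a corner on polynomial convergence is classical; see, for example, [BGT]. What we need here is that a parabolic enlargement of a sector does not change the exponent.

**Lemma 2.2.** *Let $\gamma\ge0$, $0\le\tau\le\tau_0$, $\theta=\arctan\tau$ and $R\ge1$. There is a real polynomial $p$ with $p(0)=1$, of degree at most $CR^{\pi/(2\pi-2\theta)}$, such that $|p(1/w)|\le e^{-1}$ whenever*
$$\operatorname{Re}w\ge\tfrac12,\qquad|w|\le R,\qquad|\operatorname{Im}w|\le\gamma\sqrt{2\operatorname{Re}w}+\tau\operatorname{Re}w .\tag{2.5}$$
*The constant $C$ depends only on $\gamma$ and $\tau_0$.*

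*Proof.* Put $\alpha=2-2\theta/\pi\in(1,2]$. It is bounded away from $1$ in terms of $\tau_0$. Write $\mu=1/w=re^{i\varphi}$, where by symmetry we may take $\varphi\ge0$. With $c=(2+\tau_0+2\gamma)^{-1}$, conditions (2.5) give
$$\frac1R\le r\le2,\qquad r^2\le2\operatorname{Re}\mu,\qquad\cos\varphi\ge c,\qquad\varphi\le\theta+\gamma\sqrt{2r/c}.\tag{2.6}$$

We first estimate $F(z)=\prod_{j\ge3}(1-zj^{-\alpha})$ for $z=|z|e^{i\varphi}$, with $\varphi>0$, $\cos\varphi\ge c$ and $|z|$ large. The function $f(t)=\log|1-zt^{-\alpha}|$ decreases for $t<t_0=(|z|/\cos\varphi)^{1/\alpha}$ and increases for $t>t_0$. With $k=\lfloor t_0\rfloor$, comparison of sums and integrals gives
$$\log|F(z)|\le\int_0^\infty f-\int_0^2f-\int_k^{k+1}f .$$

The identity $\int_0^\infty\log(1+ut^{-\alpha})\,dt=\pi u^{1/\alpha}/\sin(\pi/\alpha)$ holds for $|\arg u|<\pi$. Taking $u=-z$ and using $(\pi-\theta)/\alpha=\pi/2$, we get
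$$\int_0^\infty f=\frac{\pi|z|^{1/\alpha}}{\sin(\pi/\alpha)}\,\sin\frac{\varphi-\theta}{\alpha}.$$
Next, $\int_0^2f\ge2\log(|z|/4-1)$. Finally, $|1-zt^{-\alpha}|\ge\bigl|t-|z|^{1/\alpha}\bigr|/t$, so that $\int_k^{k+1}f\ge-2-\log(1+|z|/c)$. Hence there is $Z=Z(c)$ such that
$$\log|F(z)|\le C|z|^{1/\alpha}(\varphi-\theta)_+-1\qquad\text{for }|z|\ge Z.\tag{2.7}$$
By continuity, this also holds for $\varphi=0$.

Now take $m=\lceil(4ZR)^{1/\alpha}\rceil$ and $z=m^\alpha\mu/4$, so that $Z\le|z|\le m^\alpha/2$. Since $1/\alpha+1/2\ge1$, (2.6) and (2.7) give $\log|F(z)|\le Cmr-1$. The factors with $j>m$ satisfy
$$-\sum_{j>m}\log|1-zj^{-\alpha}|\le2|z|\sum_{j>m}j^{-\alpha}\le\frac{mr}{2(\alpha-1)}.$$
The product over $3\le j\le m$ thus has modulus at most $e^{C_1mr-1}$. On the other hand, (2.6) gives $|1-\mu/2|^2\le1-\frac12\operatorname{Re}\mu\le e^{-cr/2}$. With $L=\lceil4C_1/c\rceil$, the polynomial
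$$p(\mu)=\Bigl(1-\frac\mu2\Bigr)^{Lm}\prod_{j=3}^m\Bigl(1-\frac{m^\alpha\mu}{4j^\alpha}\Bigr)$$
has the required properties. ∎

**Theorem 2.3.** *If the sweep satisfies $\mathrm C(\gamma,\tau)$ with $\tau\le\tau_0$, then*
$$\operatorname{it}(\varepsilon)\le C(\gamma,\tau_0)\,\kappa^{\pi/(2\pi-2\theta)}\log(2/\varepsilon),\qquad\theta=\arctan\tau .$$
*The exponent equals $1/2$ for $\tau=0$, and is always at most $1/2+\tau/\pi$.*

*Proof.* The numerical range of $T^{-1}$ in the $A$-inner-product consists of the numbers $w=a(v,x)/\|x\|_A^2$. By (2.3),
$$\operatorname{Re}w=\frac12+\frac{|d|^2}{2\|x\|_A^2}.$$
Also, $|w|\le(1-\|E\|_A)^{-1}\le2\kappa$. Condition $\mathrm C(\gamma,\tau)$ therefore implies (2.5) with $R=2\kappa$.

The Crouzeix–Palencia theorem [CP] states that $\|f(M)\|\le(1+\sqrt2)\max|f|$, where the maximum is over the numerical range of the matrix $M$, for every rational $f$ with no poles there. Apply it to $M=T^{-1}$ and $f(w)=p(1/w)^j$. This gives $\|p(T)^j\|_A\le(1+\sqrt2)e^{-j}$. ∎

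**Remark 2.4.** The polynomial $p$ has real positive zeros. In exact arithmetic, the bound is therefore also attained by damped sweeps with a cyclic sequence of parameters, and by GMRES restarted every $O(\kappa^{\pi/(2\pi-2\theta)})$ steps.

## 3. Multiplicative Schwarz methods for M-matrices

In this section $A$ is a Stieltjes matrix, that is, an SPD matrix with nonpositive off-diagonal entries. Examples are weighted graph Laplacians with Dirichlet nodes, two-point finite volume schemes, and linear elements on non-obtuse meshes with any positive scalar coefficient. Such a matrix and all its principal submatrices have nonnegative inverses [Va]. Products and inequalities between vectors are entrywise, and $\mathbf 1$ is the vector of ones.

Replacing $A$ by $XAX$, where $X=\operatorname{diag}(A^{-1}\mathbf 1)$, is a change of basis that preserves coordinate subspaces. We may therefore assume $A\mathbf 1\ge0$. With $w_{ij}=-a_{ij}\ge0$ for $i\ne j$, we have
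$$a(u,\phi)=\sum_{i<j}w_{ij}(u_i-u_j)\overline{(\phi_i-\phi_j)}+\sum_i(A\mathbf 1)_iu_i\overline{\phi_i}.\tag{3.1}$$

### 3.1. Multiplicative domain decomposition

Let $\Omega_1,\dots,\Omega_J$ be any sets of nodes that cover all nodes, with repetitions allowed. Let $V_k$ consist of the vectors supported in $\Omega_k$. Let $N$ be the largest number of these sets that contain one node.

The key step is to use a partition of unity generated by the sweep itself.

**Lemma 3.1.** *There are $g=(g_k)\in\mathcal V$ and a vector $\nu\ge0$ such that $g_k\ge0$, $Sg=\mathbf 1$, and the partial sums $G_k=g_1+\dots+g_k$ satisfy $AG_k=\nu$ on $\Omega_k$.*

*Proof.* Suppose $Av\ge0$. Then $P_kv\ge0$, because the subdomain matrix has a nonnegative inverse. The vector $A(v-P_kv)$ vanishes on $\Omega_k$. Elsewhere it is at least $Av$, because off-diagonal entries are nonpositive. Hence each $I-P_k$ preserves the cone $\{v:Av\ge0\}$.

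It follows that $z=T^{-1}\mathbf 1=\sum_{m\ge0}E^m\mathbf 1$ lies in this cone. Let $g$ be the corrections of the sweep applied to $z$, and let $\nu=Az$. ∎

The next lemma is a Hardy inequality. It follows from the classical ground state representation; see, for example, [FS].

**Lemma 3.2.** *If $0\le G\le\mathbf 1$ and $AG\ge0$ on $\Omega_k$, then*
$$\sum_{i<j}w_{ij}|G_j\phi_i-G_i\phi_j|^2\le\|\phi\|_A^2\qquad\text{for all }\phi\in V_k .$$

*Proof.* Let $h=G+t\mathbf 1$ with $t>0$. Expanding the squares and using (3.1) gives
$$\|\phi\|_A^2=\sum_{i<j}w_{ij}\frac{|h_j\phi_i-h_i\phi_j|^2}{h_ih_j}+\sum_i(Ah)_i\frac{|\phi_i|^2}{h_i}.$$
The last sum is nonnegative, and $h_ih_j\le(1+t)^2$. Now let $t\to0$. ∎

**Theorem 3.3.** *For every Stieltjes matrix and every ordered cover by subdomains, the sweep satisfies $\mathrm C(3\sqrt{2N},0)$. Consequently,*
$$\operatorname{it}(\varepsilon)\le C(N)\sqrt\kappa\,\log(2/\varepsilon).$$

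*Proof.* For a real vector $G$ and complex vectors $x,\phi$, formula (3.1) gives the product rule
$$a(Gx,\phi)=\bigl((AG)x,\phi\bigr)+\sum_{i<j}w_{ij}(x_i-x_j)\overline{(G_j\phi_i-G_i\phi_j)},$$
where $(\cdot,\cdot)$ is the Euclidean inner-product.

Fix $v$, with corrections $d$ and $x=Tv$. Let $g$ and $\nu$ be as in Lemma 3.1, and put $gx=(g_kx)_k\in\mathcal V$. For $\phi\in\mathcal V$, apply the product rule to $a(G_kx,\phi_k)$ and sum over $k$. This gives
$$\ell(gx,\phi)=(\nu x,S\phi)+r(\phi),\tag{3.2}$$
where
$$r(\phi)=\sum_{i<j}w_{ij}(x_i-x_j)\sum_k\overline{(G_{k,j}\phi_{k,i}-G_{k,i}\phi_{k,j})}.$$
For a given pair $i,j$, at most $2N$ terms of the inner sum are nonzero. The Cauchy–Schwarz inequality and Lemma 3.2 therefore yield
$$|r(\phi)|\le\sqrt{2N}\,\|x\|_A\,|\phi| .\tag{3.3}$$

Next we show that the corrections are close to $gx$. Put $\rho=d-gx$, so that $S\rho=0$. By (2.2) and (3.2),
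$$\ell(\rho,\rho)=\ell(d,\rho)-\ell(gx,\rho)=-r(\rho).$$
By (2.1), $\operatorname{Re}\ell(\rho,\rho)=\frac12|\rho|^2$. Hence
$$|\rho|\le2\sqrt{2N}\,\|x\|_A .\tag{3.4}$$

Finally, apply (2.1) to the pair $gx,d$. Using (3.2) and $\ell(d,gx)=a(v,x)$, we obtain
$$(\nu x,x)+r(d)+\overline{a(v,x)}=\|x\|_A^2+|d|^2-\sum_ka(\rho_k,d_k).$$
The number $(\nu x,x)$ is real, so
$$\operatorname{Im}a(v,x)=\operatorname{Im}r(d)+\operatorname{Im}\sum_ka(\rho_k,d_k).$$
By (3.3) and (3.4), its modulus is at most $3\sqrt{2N}\,|d|\,\|x\|_A$. Theorem 2.3 completes the proof. ∎

**Remark 3.4.** The case $N=1$ is point or block Gauss–Seidel in any order. The theorem also covers subdomain solves that consist of a fixed number of Gauss–Seidel sweeps, as in the experiments of [HV]. Such a method is a sequence of one-node subdomains with repetitions.

### 3.2. Gauss–Seidel with a three-term recurrence

For point Gauss–Seidel, the acceleration is achieved by a three-term recurrence with explicit constants. The recurrence is Nesterov's [Ne], and the deduction of a rate from a three-point inequality is standard [BT]. Such an inequality is known for alternating minimization over two blocks [ChP]. We show that it holds for any ordering of a Stieltjes matrix.

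Write $A=D-L-L^T$, with $D$ diagonal and $L$ strictly lower triangular. Let $\lambda=\lambda_{\min}(D^{-1}A)\le1$ and $t=\sqrt\lambda/2$.

**Theorem 3.5.** *Let $u^{-1}=u^0$, and let $u^{m+1}$ be the result of one Gauss–Seidel sweep started from $u^m+(1-t)^2(u^m-u^{m-1})$. Then $1/\lambda\le4\kappa$, and the errors satisfy*
$$\|e^m\|_A^2\le\tfrac54\,(1-t)^m\|e^0\|_A^2 .$$

*Proof.* Let $v$ be an eigenvector of $D^{-1}A$ for $\lambda$. Then (2.3) gives $\frac12|d|^2\le\lambda(Dv,x)\le\sqrt\lambda\,\|v\|_A|d|$. Hence $1/\kappa\le4\lambda$.

Define the seminorm $[s]^2=\sum_i(L\mathbf 1)_is_i^2$. It satisfies $[s]^2\le\|s\|_A^2/\lambda$. For real vectors $y,e$, put $s=y-e$ and $s'=Ey-e$. Then $(D-L)s'+Ae=L^Ts$. Taking the inner-product with $2s'$ gives
$$\|Ey\|_A^2-\|e\|_A^2+(Ds',s')=2(Ls',s)\le[s]^2+\sum_j(L^T\mathbf 1)_j(s_j')^2 .$$
Since $D\mathbf 1\ge L\mathbf 1+L^T\mathbf 1$, we conclude that
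$$\|Ey\|_A^2+[Ey-e]^2\le\|e\|_A^2+[y-e]^2 .$$

Let $z^m=e^m-(1-t)e^{m-1}$ and $\Phi_m=\|e^m\|_A^2+[z^m]^2$. Choose $y=e^m+(1-t)^2(e^m-e^{m-1})$ and $e=(1-t)e^m$. Then $y-e=(1-t)z^m+t^2e^m$, and convexity gives
$$\Phi_{m+1}\le\Bigl((1-t)^2+\frac{t^3}\lambda\Bigr)\|e^m\|_A^2+(1-t)[z^m]^2\le(1-t)\Phi_m .$$
Finally, $\Phi_0\le\frac54\|e^0\|_A^2$. ∎

## 4. Multiplicative Schwarz methods for finite elements

We now remove the sign condition. Let $\Omega\subset\mathbb R^n$ be a polyhedral Lipschitz domain of unit diameter, and let
$$a(u,v)=\int_\Omega K\nabla u\cdot\nabla\overline v ,$$
where the matrix $K$ is measurable, real, symmetric, bounded and uniformly positive definite.

Let $\mathcal T_H,\mathcal T_\delta,\mathcal T_h$ be nested, shape-regular, quasi-uniform simplicial meshes with largest element diameters $H\ge\delta\ge h$. The space $\mathcal H\subset H_0^1(\Omega)$ consists of Lagrange elements of a fixed degree on $\mathcal T_h$, with nodal interpolation operator $I_h$. Number the coarse elements $\Delta_1,\dots,\Delta_J$ in any order. Let $\Omega_k$ be the union of the elements of $\mathcal T_\delta$ that touch $\Delta_k$, and let $V_k$ consist of the functions supported in $\Omega_k$.

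Constants implied by $\lesssim$ and $\simeq$ depend only on $n$, the degree, the mesh regularity and the bounds on $K$.

### 4.1. One-level domain decomposition

We begin with some standard facts [DW, TW]. Put $\Gamma=\bigcup_k\partial\Delta_k$, and let $\Sigma$ be the set of points of $\Omega$ within distance $2\delta$ of $\Gamma$. Each element of $\mathcal T_\delta$ lies in boundedly many subdomains, so $\Lambda\lesssim1$. An element that does not touch $\Gamma$ lies in exactly one subdomain. Moreover,
$$\delta^{-1}\|\phi\|_{L^2(\Sigma)}\lesssim\|\phi\|_A\quad(\phi\in V_k),\tag{4.1}$$
$$\|y\|_S^2\simeq\|y\|_A^2+\delta^{-2}\|y\|_{L^2(\Sigma)}^2\quad(y\in\mathcal H).\tag{4.2}$$

To see (4.1), note that $\Delta_k$ is convex. A ball of radius $5\delta$ centered in $\Sigma\cap\Omega_k$ therefore contains a ball of radius $\delta$ on which $\phi$, extended by zero, vanishes. Poincaré's inequality on such balls gives (4.1), and hence the lower bound in (4.2).

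For the upper bound, let $\psi_i$ be the piecewise linear hat functions of $\mathcal T_\delta$. Assign each vertex to one coarse element containing it, and let $\chi_k$ be the sum of the hat functions assigned to $\Delta_k$. Then $|\nabla\chi_k|\lesssim1/\delta$, and $\chi_k$ is constant on each element that does not touch $\Gamma$. The splitting $y=\sum_kI_h(\chi_ky)$ gives the bound.

Let $b(x,y)=a(T^{-1}x,y)$ be the form of the inverse preconditioner, and let $D_{ij}$ be the distance between vertices $i,j$ in the edge graph of $\mathcal T_\delta$. We show that $b$ is localized at the scale of the overlap. The proof uses the exponential weights of Combes and Thomas [CT].

**Lemma 4.1.** *There is a constant $t\gtrsim1$ such that, for all interior vertices $i,j$ of $\mathcal T_\delta$,*
$$|b(\psi_i,\psi_j)|\lesssim\delta^{n-2}e^{-tD_{ij}} .$$

*Proof.* Fix $i$. For $0<t\le1$ let $\vartheta=t\sum_jD_{ij}\psi_j$, where the sum is over all vertices. Then $|\nabla\vartheta|\lesssim t/\delta$. The maps $W^\pm u=I_h(e^{\pm\vartheta}u)$ are inverse to each other and preserve each $V_k$. Acting componentwise, they also preserve $\mathcal N=\ker S$.

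Let $\sigma$ be an element of $\mathcal T_h$, and let $\vartheta_\sigma$ be the value of $\vartheta$ at one of its nodes. The inverse inequality gives
$$\|\nabla(e^{\mp\vartheta_\sigma}W^\pm u-u)\|_{L^2(\sigma)}\lesssim t\,\delta^{-1}\|u\|_{L^2(\sigma)}.\tag{4.3}$$

The components of any $\phi\in\mathcal N$ vanish on elements that lie in only one subdomain. They are therefore supported in $\Sigma$, and (4.1) gives
$$\delta^{-2}\sum_k\|\phi_k\|_{L^2(\Omega)}^2\lesssim|\phi|^2\qquad(\phi\in\mathcal N).\tag{4.4}$$
In $\ell(W^-\phi,W^+\phi)$ the factors $e^{\pm\vartheta_\sigma}$ cancel on each element. So (4.3), (4.4) and the bounded overlap give
$$|\ell(W^-\phi,W^+\phi)-\ell(\phi,\phi)|\lesssim t|\phi|^2\qquad(\phi\in\mathcal N).$$
By (2.1), we can fix $t\gtrsim1$ so that $\operatorname{Re}\ell(W^-\phi,W^+\phi)\ge\frac14|\phi|^2$ on $\mathcal N$.

Each interior hat function $\psi_j$ belongs to some $V_k$. Let $s^j\in\mathcal V$ have $\psi_j$ as that component and zeros elsewhere, so that $|s^j|^2\lesssim\delta^{n-2}$. Let $d$ be the corrections for $v=T^{-1}\psi_i$, and put $\phi=W^+(s^i-d)\in\mathcal N$. By (2.2), $\ell(d,W^+\phi)=0$. Therefore
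$$\tfrac14|\phi|^2\le\operatorname{Re}\ell(s^i,W^+\phi)\lesssim|s^i||\phi| ,$$
where we used (4.3), (4.4) and the bound $\vartheta\le1$ on the support of $\psi_i$. Thus $|\phi|^2\lesssim\delta^{n-2}$.

By (2.2) again,
$$b(\psi_i,\psi_j)=\ell(d,s^j)=\ell(s^i,s^j)-\ell(W^-\phi,s^j).$$
The first term is $O(\delta^{n-2})$ and vanishes if $D_{ij}>1$. On the support of $\psi_j$ we have $\vartheta\ge t(D_{ij}-1)$. By (4.3) and (4.4), the second term is $O(e^{-tD_{ij}}|\phi||s^j|)$. ∎

**Theorem 4.2.** *The one-level sweep satisfies $\mathrm C(\gamma,0)$ with $\gamma\lesssim1$. Consequently, $\operatorname{it}(\varepsilon)\lesssim\sqrt\kappa\,\log(2/\varepsilon)$.*

*Proof.* We have $a(v,x)=b(x,x)$ and $\|x\|_S\le|d|$. It therefore suffices to prove that $|\operatorname{Im}b(x,x)|\lesssim\|x\|_A\|x\|_S$.

Let $y=\sum_iy_i\psi_i$ be the Scott–Zhang interpolant [SZ] of $x$ on $\mathcal T_\delta$, with $y_i=0$ at boundary vertices. It satisfies $\|y\|_A+\delta^{-1}\|x-y\|_{L^2}\lesssim\|x\|_A$. By (4.2), $\|x-y\|_S\lesssim\|x\|_A$ and $\|y\|_S\lesssim\|x\|_S$. Then (2.4) gives
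$$|b(x,x)-b(y,y)|\lesssim\|x\|_A\|x\|_S .$$
It remains to estimate $\operatorname{Im}b(y,y)$.

Let $\mathcal I$ be the set of interior vertices $i$ for which the support of $\psi_i$ touches $\Gamma$. These supports lie in $\Sigma$. If an interior vertex $i$ is not in $\mathcal I$, then $\psi_i$ belongs to one $V_k$ and is $A$-orthogonal to all the others. Hence $E\psi_i=E^*\psi_i=0$, which implies
$$b(\psi_i,\psi_j)=a(\psi_i,\psi_j)=b(\psi_j,\psi_i)\qquad\text{for all interior }j .$$
All the numbers $b(\psi_i,\psi_j)$ are real, so these symmetric pairs do not contribute to $\operatorname{Im}b(y,y)$.

For the other pairs we use $|\operatorname{Im}(y_i\overline{y_j})|\le|y_i||y_i-y_j|$ and Lemma 4.1. At most $C(1+r)^n$ vertices lie within graph distance $r$ of a given vertex. Therefore
$$|\operatorname{Im}b(y,y)|\lesssim\Bigl(\delta^{n-2}\sum_{i\in\mathcal I}|y_i|^2\Bigr)^{1/2}\Bigl(\delta^{n-2}\sum_{i,j}e^{-tD_{ij}}|y_i-y_j|^2\Bigr)^{1/2}.$$

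The first factor is $\lesssim\delta^{-1}\|y\|_{L^2(\Sigma)}\lesssim\|x\|_S$. In the second, join each pair $i,j$ by a shortest path, and bound $|y_i-y_j|^2$ by $D_{ij}$ times the sum of the squared differences along the path. A given edge is used by at most $C(1+r)^{2n}$ pairs at distance $r$. The second factor is thus $\lesssim\|\nabla y\|_{L^2}\lesssim\|x\|_A$. ∎

### 4.2. Adding a coarse space

The next lemma holds in the abstract setting of §2, so it also applies to the M-matrices of §3. Let $V_0$ be a coarse space and $Q$ any projector onto it. Define
$$c_Q=\|I-Q\|_A,\qquad\eta=\max_{y\ne0}\frac{\|Qy\|_A}{\|y\|_S},$$
where $\|\cdot\|_S$ is the splitting norm of $V_1,\dots,V_J$ alone.

**Lemma 4.3.** *If the sweep $E$ satisfies $\mathrm C(\gamma,0)$, then the two-level sweep $E(I-P_0)$ satisfies $\mathrm C(1+\gamma c_Q,\,2\gamma\eta)$.*

*Proof.* Let $d_0=P_0v$ and $v'=v-d_0$. Let $d'$ be the local corrections for $v'$, with sum $x'$. The total correction is $x=d_0+x'$, and $|d|^2=\|d_0\|_A^2+|d'|^2$. Since $a(v',d_0)=0$,
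$$a(v,x)=a(d_0,x)+a(v',x').$$
Also, $x'=(I-Q)x+Qx'$, so $\|x'\|_A\le c_Q\|x\|_A+\eta|d'|$. Hence
$$|\operatorname{Im}a(v,x)|\le|d|\|x\|_A+\gamma|d|\bigl(c_Q\|x\|_A+\eta|d|\bigr).\qquad∎$$

By Theorem 2.3, the two-level method needs $O(\kappa^{1/2+\gamma\eta}\log(2/\varepsilon))$ iterations, where $\kappa$ now refers to the symmetrized two-level method. The constant depends only on $\gamma$, $c_Q$ and an upper bound for $\eta$. Theorems 3.3 and 4.2 hold for every ordering, so taking $A$-adjoints gives the same result when the coarse solve comes last.

**Theorem 4.4.** *In the finite element setting of this section, the nonsymmetric one-level method satisfies*
$$\operatorname{it}(\varepsilon)\lesssim(H\delta)^{-1/2}\log(2/\varepsilon).$$
*With the piecewise linear coarse space on $\mathcal T_H$, the nonsymmetric two-level method satisfies*
$$\operatorname{it}(\varepsilon)\lesssim(H/\delta)^{1/2}\log(2/\varepsilon).$$

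*Proof.* We use the boundary layer inequality of Dryja and Widlund [DW],
$$\|y\|_{L^2(\Sigma)}^2\lesssim\delta H\|\nabla y\|_{L^2}^2+\delta H^{-1}\|y\|_{L^2}^2 .$$
Together with (4.2), (2.4) and Friedrichs' inequality, it gives $\kappa\lesssim(H\delta)^{-1}$ for one level. Theorem 4.2 then gives the first bound.

For two levels, let $Q$ be the Scott–Zhang projector onto $V_0$, defined by weighted averages over coarse faces. Then $c_Q\lesssim1$ and $\|v-Qv\|_{L^2}\lesssim H\|v\|_A$. Hence $\|v-Qv\|_S^2\lesssim(H/\delta)\|v\|_A^2$. Adding $V_0$ keeps $\Lambda$ bounded, so (2.4) gives the known estimate $\kappa\lesssim H/\delta$.

The definition of $Q$, the trace inequality on the elements of $\mathcal T_\delta$ adjacent to $\Gamma$, and (4.2) give
$$\|Qy\|_A^2\lesssim H^{-1}\|y\|_{L^2(\Gamma)}^2\lesssim H^{-1}\bigl(\delta^{-1}\|y\|_{L^2(\Sigma)}^2+\delta\|y\|_A^2\bigr)\lesssim\frac\delta H\|y\|_S^2 .$$
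Thus $\eta\lesssim(\delta/H)^{1/2}$. By Lemma 4.3 and Theorem 2.3,
$$\operatorname{it}(\varepsilon)\lesssim(H/\delta)^{1/2+C\sqrt{\delta/H}}\log(2/\varepsilon).$$
The result follows because $s^{C/\sqrt s}$ is bounded for $s\ge1$. ∎

## 5. When to symmetrize

We return to arbitrary SPD operators and arbitrary subspaces. Mutually $A$-orthogonal subspaces that are visited consecutively can be merged, so $J$ may be read as a number of colors.

The numerical range of a product of $J$ projectors is known to lie in a Stolz region [DD, BS]. The union of all such ranges was identified in [SNWKJ] as the region bounded by a sinusoidal spiral, and that geometry underlies both proofs below. Our aim is to find the exact cost of Krylov acceleration.

**Theorem 5.1.** *Every sweep through $J\ge2$ subspaces satisfies $\mathrm C(2\sqrt J,\cot(\pi/J))$. Consequently,*
$$\operatorname{it}(\varepsilon)\le C(J)\,\kappa^{J/(J+2)}\log(2/\varepsilon).$$

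*Proof.* Extend $\ell$ and $|\cdot|$ to $\mathcal H^J$. Write $d=\tilde d+\hat x$, where $\hat x_k=x/J$. This splitting is orthogonal, and $|\hat x|=\|x\|_A/\sqrt J$. Since $a(v,x)=\ell(d,d)$,
$$|a(v,x)-\ell(\tilde d,\tilde d)|=|\ell(\hat x,d)+\ell(\tilde d,\hat x)|\le2\sqrt J\,|d|\,\|x\|_A .$$

Let $\omega=e^{2\pi i/J}$ and expand $\tilde d_k=\sum_{l=1}^{J-1}\omega^{kl}f_l$. Summing geometric series gives
$$\ell(\tilde d,\tilde d)=J\sum_{l=1}^{J-1}\frac{\|f_l\|_A^2}{1-\omega^{-l}},\qquad\frac1{1-\omega^{-l}}=\frac12-\frac i2\cot\frac{\pi l}J .$$
Hence $|\operatorname{Im}\ell(\tilde d,\tilde d)|\le\frac12\cot(\pi/J)|d|^2$. Now apply Theorem 2.3 with $\theta=\pi/2-\pi/J$. ∎

For $J=2$ this recovers the square root. For larger $J$ the exponent cannot be improved, even for point Gauss–Seidel.

**Theorem 5.2.** *For each $J\ge3$ there is a constant $C_J$ with the following property. Given $\kappa_0\ge C_J$ and an integer $M$, there are a real SPD matrix, a coloring of its graph with $J$ colors, and a vector $e\ne0$ such that:*

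1. *the multicolor Gauss–Seidel sweep has $\kappa\le\kappa_0$;*
2. *every real polynomial $p$ of degree $m\le M$ with $p(0)=1$ satisfies*
$$\|p(T)e\|_A\ge\exp\bigl(-C_J\,m\,\kappa_0^{-J/(J+2)}\bigr)\|e\|_A .$$

*Proof.* Let $\Pi$ be the polygon with vertices $\omega^l$, $0\le l<J$. Define $s$ by $\kappa_0=J^2/(s\sin^4(\pi/J))$. We may assume $s\le1/16$. Put $\Pi_s=(1-s)\Pi$.

*Step 1: prescribing an eigenvalue.* Any $\zeta\in\partial\Pi_s$ can be written as $\zeta=\sum_lc_l\omega^l$, with $\sum_lc_l=1$ and $c_l\ge s/J$. In $\mathbb C^J$, with the Euclidean inner-product, set
$$U=\operatorname{diag}(\omega^{-l}),\qquad v_0=(\sqrt{c_l})_l,\qquad v_k=(\zeta U)^kv_0 .$$
Then $(v_0,v_1)=|\zeta|^2=\|v_1\|^2$. Since $U$ is unitary, it follows that $v_k\perp v_{k-1}-v_k$ for all $k$.

Let $u_k=U^{k-1}(v_0-v_1)/\sqrt{1-|\zeta|^2}$. This is a unit vector parallel to $v_{k-1}-v_k$. The sweep through the lines spanned by $u_1,\dots,u_J$ therefore maps $v_0$ successively to $v_1,\dots,v_J$, and $v_J=\zeta^Jv_0$.

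The Gram matrix $A_\zeta$ of the $u_k$ is circulant with unit diagonal. Its eigenvalues are
$$\lambda_l=Jc_l\,\frac{|1-\zeta\omega^{-l}|^2}{1-|\zeta|^2}.$$
If $c_l\ge1/2$, then $\lambda_l\ge Jc_l(1-|\zeta|)/2\ge Js/4$. If $c_l<1/2$, then
$$1-\operatorname{Re}(\zeta\omega^{-l})\ge(1-c_l)\bigl(1-\cos(2\pi/J)\bigr)\ge\sin^2(\pi/J).$$
In both cases $\lambda_l\ge s\sin^4(\pi/J)$. So the $u_k$ form a basis. In this basis the sweep is Gauss–Seidel for $A_\zeta$, and the Euclidean norm is the energy norm.

Separating real and imaginary parts gives a real SPD matrix of order $2J$ whose diagonal $2\times2$ blocks are identities. Give the $k$th block color $k$. For any direct sum of such matrices, (2.4) with $\Lambda=J$ gives $\kappa\le J^2/(s\sin^4(\pi/J))=\kappa_0$. In each summand, $\|v_0\|_A=1$ and $\|p(T)v_0\|_A=|p(1-\zeta^J)|$ for every real polynomial $p$.

*Step 2: a lower bound for polynomials.* Let $g$ be the Green function of the exterior of $\Pi_s$, with pole at infinity. Let $\sigma$ be the harmonic measure of this domain at the point $1$; see [Ra]. The polynomial $P(\zeta)=p(1-\zeta^J)$ has degree $Jm$, and $P(1)=1$. The function $\log|P|-Jmg$ is subharmonic outside $\Pi_s$, including at infinity. With Jensen's inequality, this gives
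$$\int|P|^2\,d\sigma\ge\exp\Bigl(2\int\log|P|\,d\sigma\Bigr)\ge e^{-2Jm\,g(1)}.\tag{5.1}$$

To estimate $g(1)$, let $\Psi$ be the Schwarz–Christoffel map from $|z|>1$ onto the exterior of $\Pi$, with $\Psi(1)=1$ and $\Psi(\infty)=\infty$. Then $\Psi'(z)=c\,(1-z^{-J})^{2/J}$, where $c$ is the capacity of $\Pi$. We have $c\ge1/2$, because $\Pi$ contains a disc of radius $1/2$. Integration gives
$$\Psi(1+t)-1\ge\tfrac18\,t^{1+2/J}\qquad(0\le t\le1).$$
Now $g(1)=\log(1+t)$, where $t$ solves $\Psi(1+t)=1/(1-s)\le1+2s$. Therefore
$$g(1)\le(16s)^{J/(J+2)}.\tag{5.2}$$

*Step 3: a finite matrix.* The functions $|P|^2$ with $\deg p\le M$ span a finite-dimensional space. By Carathéodory's theorem, $\sigma$ agrees on this space with a probability measure that has finitely many atoms $\zeta_i\in\partial\Pi_s$, with masses $\sigma_i$. Take the direct sum of the corresponding matrices, and let $e$ have the block $\sqrt{\sigma_i}\,v_0$ in the $i$th summand. Then $\|e\|_A=1$ and $\|p(T)e\|_A^2=\int|P|^2\,d\sigma$. The result follows from (5.1) and (5.2). ∎

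**Remark 5.3.** The vector $e$ may be taken as the initial error or as the initial preconditioned residual. The theorem applies to every method whose iterates lie in the Krylov spaces of $BA$, including GMRES, CGS and Bi-CGstab. On these problems, such methods need at least $c_J\kappa_0^{J/(J+2)}\log(1/\varepsilon)$ sweeps. CG with the symmetrized sweep needs $O(\sqrt{\kappa_0}\log(2/\varepsilon))$.

**Remark 5.4.** Some condition on the coarse space, such as the one involving $\eta$ in Lemma 4.3, is necessary even for M-matrices. Take $J=3$ in Step 1, and use the subspaces $V_k=v_k^\perp$ instead of the lines. The sweep still maps $v_0$ to $\zeta^3v_0$, and $\|E\|_A\le|\zeta|^2$, so $\kappa\le1/s$.

Here $V_2+V_3$ is the whole space. Choose a real basis of principal vectors for this pair, with signs that make their mutual inner-products nonpositive. The Gram matrix is then a Stieltjes matrix, and $V_2,V_3$ are two subdomain spaces. Regarding $V_1$ as the coarse space, Steps 2 and 3 give the lower bound with exponent $3/5$.

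## 6. Concluding remarks

We have compared a single multiplicative Schwarz sweep, accelerated by a Krylov method, with the symmetrized sweep accelerated by CG. For M-matrices, and for the standard one- and two-level finite element methods, the single sweep attains the order of the CG bound. This gives theoretical support to the practice suggested by Holst and Vandewalle, for the kind of problem on which they tested it.

The same practice is not justified for general SPD problems. With $J$ colors the sharp exponent is $J/(J+2)$, which exceeds $1/2$ for every $J\ge3$ and tends to $1$ as $J$ grows.

The comparison concerns orders of convergence in exact arithmetic, and does not say which option has the smaller constant on a given problem. The lower bounds apply to Bi-CGstab, but the upper bounds are proved only for GMRES and the explicit polynomial methods above. The square-root bounds do not cover multigrid V-cycles or non-variational coarse problems.

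## References

- [BS] C. Badea and D. Seifert, Ritt operators and convergence in the method of alternating projections, *J. Approx. Theory* 205 (2016).
- [BT] A. Beck and M. Teboulle, A fast iterative shrinkage-thresholding algorithm for linear inverse problems, *SIAM J. Imaging Sci.* 2 (2009).
- [BGT] B. Beckermann, S. A. Goreinov and E. E. Tyrtyshnikov, Some remarks on the Elman estimate for GMRES, *SIAM J. Matrix Anal. Appl.* 27 (2005).
- [BFNS] M. Benzi, A. Frommer, R. Nabben and D. B. Szyld, Algebraic theory of multiplicative Schwarz methods, *Numer. Math.* 89 (2001).
- [BDK] H. Bouwmeester, A. Dougherty and A. V. Knyazev, Nonsymmetric preconditioning for conjugate gradient and steepest descent methods, *Procedia Comput. Sci.* 51 (2015).
- [BPWX] J. H. Bramble, J. E. Pasciak, J. Wang and J. Xu, Convergence estimates for product iterative methods with applications to domain decomposition, *Math. Comp.* 57 (1991).
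- [ChP] A. Chambolle and T. Pock, A remark on accelerated block coordinate descent for computing the proximity operators of a sum of convex functions, *SMAI J. Comput. Math.* 1 (2015).
- [CT] J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, *Comm. Math. Phys.* 34 (1973).
- [CP] M. Crouzeix and C. Palencia, The numerical range is a $(1+\sqrt2)$-spectral set, *SIAM J. Matrix Anal. Appl.* 38 (2017).
- [DD] B. Delyon and F. Delyon, Generalization of von Neumann's spectral sets and integral representation of operators, *Bull. Soc. Math. France* 127 (1999).
- [DW] M. Dryja and O. B. Widlund, Domain decomposition algorithms with small overlap, *SIAM J. Sci. Comput.* 15 (1994).
- [FS] R. L. Frank and R. Seiringer, Non-linear ground state representations and sharp Hardy inequalities, *J. Funct. Anal.* 255 (2008).
- [HCE] L. M. Hernández-Ramos, M. Calles-Cabriles and G. Emaldi-Porco, Acceleration of the method of alternating projections on subspaces by GMRES, arXiv:2610.36938.
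- [HV] M. Holst and S. Vandewalle, Schwarz methods: to symmetrize or not to symmetrize, *SIAM J. Numer. Anal.* 34 (1997); arXiv:1001.1362.
- [Ka] W. Kahan, *Gauss–Seidel Methods of Solving Large Systems of Linear Equations*, Ph.D. thesis, University of Toronto, 1958.
- [KJA] A. Knyazev, A. Jujunashvili and M. Argentati, Angles between infinite dimensional subspaces with applications to the Rayleigh–Ritz and alternating projectors methods, *J. Funct. Anal.* 259 (2010).
- [Ne] Yu. Nesterov, A method of solving a convex programming problem with convergence rate $O(1/k^2)$, *Soviet Math. Dokl.* 27 (1983).
- [Ra] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
- [SZ] L. R. Scott and S. Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, *Math. Comp.* 54 (1990).
- [St] G. Starke, Field-of-values analysis of preconditioned iterative methods for nonsymmetric elliptic problems, *Numer. Math.* 78 (1997).
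- [SNWKJ] W. Swartworth, D. Needell, R. Ward, M. Kong and H. Jeong, Nearly optimal bounds for cyclic forgetting, *NeurIPS* 2023.
- [TW] A. Toselli and O. Widlund, *Domain Decomposition Methods: Algorithms and Theory*, Springer, 2005.
- [Va] R. S. Varga, *Matrix Iterative Analysis*, 2nd ed., Springer, 2000.
- [Xu] J. Xu, Iterative methods by space decomposition and subspace correction, *SIAM Review* 34 (1992).
- [Yo] D. Young, Iterative methods for solving partial difference equations of elliptic type, *Trans. Amer. Math. Soc.* 76 (1954).
- [ZC] D. Zheng and S. Chen, Polynomial acceleration of alternating projections: Chebyshev acceleration, convergence rates, and retractions, arXiv:2610.06150.
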